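# Hopf bifurcations in feedforward networks are universal

Claude

*Autonomous unpublished manuscript*

## Abstract

We study one-parameter Hopf bifurcations in feedforward networks of identical cells. In feedforward chains these are known to create amplified branches of periodic orbits. We show that in general feedforward networks they can create any robust dynamics of a disc embedding, or of a skew product of disc embeddings. This is achieved by the wiring alone. The cell is fixed in advance, and is generic in an explicit open class that contains all supercritical Hopf oscillators with three weak stabilizing inputs. In particular, a synchronous equilibrium can pass its stability directly to a strange attractor that attracts almost every nearby orbit, at a bifurcation of codimension one and without feedback between cells. We also give a six-cell network in which horseshoes appear immediately after the bifurcation.

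## Introduction

**Summary of main results.** A generic one-parameter family of feedforward network systems can lose stability through a steady state bifurcation or through a Hopf bifurcation. In the first case the only recurrent orbits near the bifurcation point are equilibria (Corollary 1.2), and their branches are the subject of [10]. In the second case the feedforward structure forces the local dynamics to be a cascade of planar systems (Proposition 1.1). We prove that arbitrarily complicated cascades occur.

**Theorem** (Theorem 3.10 and Corollary 3.11). *Let $f$ be a response function with three inputs that is generic in the open class $\mathcal H$ of Section 3. Let $g$ be an orientation-preserving embedding of the closed disc into its interior, or a skew product of finitely many such embeddings. Then copies of $f$ can be wired into a feedforward network with the following Hopf bifurcation.*

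*For small $\lambda\le0$ the synchronous equilibrium is asymptotically stable. For every small $\lambda>0$, almost every orbit in a fixed neighborhood tends to an attracting set of size $\sqrt\lambda$. The return map of this set is a skew product over a circle diffeomorphism, with fiber maps as $C^r$-close to $g$ as we prescribe. The attracting set can, for instance, be of Plykin type. The bifurcation persists under small perturbations of $f$.*

**Some examples.** The class $\mathcal H$ contains every oscillator with a nondegenerate supercritical Hopf bifurcation, in any dimension, provided its three inputs are weak and each has a stabilizing effect as a self-loop (Remark 3.1). No coefficient of $f$ is adapted to $g$.

The networks in the theorem are large, but the mechanism is already present in

$$
\begin{aligned}
\dot x_0&=f(x_0,x_0,x_0,\lambda), &\qquad \dot x_1&=f(x_1,x_0,x_0,\lambda),\\
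\dot x_2&=f(x_2,x_2,x_1,\lambda), & \dot x_3&=f(x_3,x_2,x_1,\lambda),\\
\dot x_4&=f(x_4,x_4,x_3,\lambda), & \dot x_5&=f(x_5,x_4,x_3,\lambda).
\end{aligned}\tag{0.1}
$$

Cells 1, 3 and 5 lose stability together, and each drives the next. By analogy with a chain one would expect amplitudes $\lambda^{1/2}$, $\lambda^{1/6}$ and $\lambda^{1/18}$. However, the resonant forcing that cell 3 receives from cell 1 is cancelled exactly by the forcing that arrives through cell 2. The same happens at cell 5. The three oscillators therefore have comparable amplitudes and interact through nonlinear terms. In Section 4 we prove that (0.1) is chaotic for all small $\lambda>0$, for an open set of planar response functions.

**Background.** The growth rate $\lambda^{1/6}$ in the three-cell chain was found by Golubitsky, Nicol and Stewart [9], and shown to be generic by Elmhirst and Golubitsky [8]. Rink and Sanders [21] treated chains of any length, for both types of bifurcation. The steady state result was extended to layered networks by Soares [22]. Von der Gracht, Nijholt and Rink extended it to arbitrary feedforward networks, under nondegeneracy conditions [10], and then to higher-dimensional cells [11]. Our theorem shows that the Hopf bifurcations of general feedforward networks cannot be described in this way, by a list of periodic branches and their growth rates.

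Invariant tori occur in chains of non-identical cells [5]. Chaos at the onset of instability was found in a symmetric system by Guckenheimer and Worfolk [13]. Chaos or prescribed dynamics has been obtained in networks with feedback by tuning a coupling matrix or weights [17, 24]. Kuznetsov [16] designed nonautonomous oscillators with a Plykin-type attractor. In our setting there is no feedback, no external forcing and no adjustable weight.

We use center manifolds that respect the network, following [18, 19]. The appendix uses the convexification and Lie bracket methods of control theory on groups of diffeomorphisms [2, 3, 4, 6, 7]. It combines them with a rescaling to small discs, as in Turaev's work on universal maps [23].

**Structure of the article.** Section 1 contains the setting and general tools. Section 2 derives amplitude equations for networks in which the resonant forcing cancels. Section 3 shows how to prescribe these equations by wiring and proves the main theorem. Section 4 treats (0.1). The appendix proves a controllability result for the Hopf normal form.

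## 1 Preliminaries: Feedforward networks and their center manifolds

**Definition.** A *homogeneous network with $n$ asymmetric inputs* is a finite set $C$ of cells together with maps $\sigma_1,\dots,\sigma_n\colon C\to C$. Put $\sigma_0=\mathrm{Id}$ and $V=\mathbb R^d$. A smooth *response function* $f\colon V^{n+1}\times\mathbb R\to V$ defines the system

$$
\dot x_p=f(x_{\sigma_0(p)},\dots,x_{\sigma_n(p)},\lambda),\qquad p\in C. \tag{1.1}
$$

The network is *feedforward* if its cells can be listed so that each $\sigma_j(p)$ equals $p$ or precedes $p$. The *loop type* of $p$ is $J_p=\{j\ge1:\sigma_j(p)=p\}$. △

We assume $f(0,\lambda)=0$, and write $a_0,\dots,a_n$ for the derivatives of $f$ at $(0,0)$ with respect to its state arguments. The linearization of (1.1) is block triangular, with diagonal blocks $a_0+\sum_{j\in J_p}a_j$. A cell is *critical* if its block has an eigenvalue on the imaginary axis. In a generic one-parameter bifurcation the critical cells have the same loop type (compare [10]). The imaginary spectrum of their block is then a simple eigenvalue $0$ or a simple pair $\pm i\omega$.

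We call a map or vector field *triangular* if its $j$-th component depends only on the first $j$ variables.

**Proposition 1.1.** *For every $k$ there is a $C^k$ center manifold on which the vector field is triangular, with one variable for each critical cell. The variables are real in the steady state case and complex in the Hopf case.*

*Proof.* We follow [18, 19]. Treat $\lambda$ as a variable and cut off the nonlinear part of $f$ outside a small ball. The modified system still has the form (1.1). Its global center manifold consists of the orbits that are $O(e^{\eta|t|})$, for a fixed small $\eta>0$, and is a graph over the center subspace [25].

Let $\pi_j$ forget all cells after the $j$-th critical one. It maps solutions to solutions of the smaller network and intertwines the spectral projections. Hence it maps one center manifold into the other. Choose linear coordinates $\zeta$ on the center subspace such that $\zeta_1,\dots,\zeta_j$ are coordinates on its image under $\pi_j$. These variables obey the reduced equations of the smaller network. ∎

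**Corollary 1.2.** *Near a generic steady state bifurcation of a feedforward network, every recurrent orbit is an equilibrium.*

*Proof.* Such an orbit lies on the center manifold. Its first coordinate is a recurrent solution of a scalar autonomous equation, so it is constant. The second coordinate then solves a scalar autonomous equation, and so on. ∎

In the Hopf case, Proposition 1.1 suggests the following class of return maps. Let $D\subset\mathbb C$ be the open unit disc.

**Definition.** A *cascade embedding* of an open polydisc, or of $\mathbb C^m$, is a smooth triangular map $g$ into $\mathbb C^m$ such that each map $y_j\mapsto g_j(y_1,\dots,y_j)$ is an orientation-preserving embedding. A cascade embedding of $\overline D^m$ is the restriction of one defined on a larger polydisc. △

We will need a persistence result that is uniform in a fast rotation.

**Lemma 1.3.** *Let $G$ be a smooth vector field on $\mathbb C^q$ that commutes with the rotations $z\mapsto e^{i\vartheta}z$. Let $\mathbb T_0$ be a rotation-invariant circle or torus which, modulo rotations, is a hyperbolic equilibrium or hyperbolic periodic orbit of $G$. Consider*

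$$
z'=i\nu z+G(z)+\mathcal R(z). \tag{1.2}
$$

*There is a neighborhood $\mathcal N$ of $\mathbb T_0$ such that the following holds for all $\nu\in\mathbb R$, whenever $\mathcal R$ is sufficiently $C^1$-small on a large ball.*

1. *There is a normally hyperbolic invariant manifold $\mathbb T$ that is $C^1$-close to $\mathbb T_0$ and has the same number of unstable directions. Every forward orbit contained in $\mathcal N$ lies on its stable manifold.*
2. *If $\mathbb T_0$ is attracting, then a compact subset of its basin, given in advance, lies in the basin of $\mathbb T$.*

*Proof.* Let $\Phi^\tau$ be the flow of $G$ and substitute $z=e^{i\nu\tau}\hat z$. This shows that the time-$\tau$ map of (1.2) is $C^1$-close to $e^{i\nu\tau}\Phi^\tau$, uniformly in $\nu$ and for bounded $\tau$. The manifold $\mathbb T_0$ is normally hyperbolic for every map in the compact family $\{e^{i\vartheta}\Phi^1\}$. So the persistence theorem [14, Theorem 4.1] applies to the time-one map of (1.2), uniformly in $\nu$.

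The resulting manifold is the maximal invariant set of this map near $\mathbb T_0$, so it is invariant under the flow. For the second claim, a compact subset of the basin enters any given neighborhood of $\mathbb T_0$ in bounded time. ∎

## 2 Compensated networks

From now on we make the following assumptions.

- **(H.i)** The matrix $a_0$ has simple eigenvalues $\pm i\omega$ with $\omega>0$, and its other eigenvalues have negative real part. The normal form $\dot z=(i\omega+\alpha\lambda)z+\beta|z|^2z$ of $\dot x=f(x,0,\dots,0,\lambda)$ satisfies $\operatorname{Re}\alpha>0>\operatorname{Re}\beta$.
- **(H.ii)** For every nonempty $J\subset\{1,\dots,n\}$, all eigenvalues of $a_0+\sum_{j\in J}a_j$ have negative real part.

Choose a vector $v$ and a covector $w^*$ with $a_0v=i\omega v$, $w^*a_0=i\omega w^*$ and $w^*v=1$. Then $w^*\bar v=0$. After rescaling $\lambda$ and $v$, we may assume that $\operatorname{Re}\alpha=1$ and that $c:=-\beta$ has real part $1$.

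Our networks start with one *root*, all of whose inputs are self-loops. The next cell, the *pacemaker*, receives all its inputs from the root. Every further cell either has no self-loops, and is then critical, or has loop type $\{j\}$. In the latter case we call it a *relay of type $j$*.

Introduce a complex variable $z_p$ for each critical cell, and number these variables $z_1,\dots,z_q$. The monomial $z^a\bar z^b\lambda^k$ has *weight* $|a|+|b|+2k$ and *charge* $|a|-|b|$. We look for $V$-valued polynomials $K_p(z,\lambda)$ of weight at most three with $K_p(0,\lambda)=0$. We also look for a $\mathbb C^q$-valued polynomial $G(z,\lambda)$ of weight three and charge one. They should satisfy

$$
D_zK_p\cdot(i\omega z+G)=f(K_{\sigma_0(p)},\dots,K_{\sigma_n(p)},\lambda)\quad\text{up to terms of weight}\ge4. \tag{2.1}
$$

Let $X_p$, $Y_p^0$, $Y_p^2$ and $Z_p$ be the parts of $K_p$ whose weight and charge are $(1,1)$, $(2,0)$, $(2,2)$ and $(3,1)$. Then (2.1) becomes

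$$
\begin{aligned}
(i\omega-a_0)X_p&=\textstyle\sum_{j\ge1}a_jX_{\sigma_j(p)},\\
(il\omega-a_0)Y^l_p&=\textstyle\sum_{j\ge1}a_jY^l_{\sigma_j(p)}+\Theta^l_p\qquad(l=0,2),\\
(i\omega-a_0)Z_p&=\textstyle\sum_{j\ge1}a_jZ_{\sigma_j(p)}+\Theta_p-X_p(G).
\end{aligned}\tag{2.2}
$$

Here $\Theta^l_p$ is quadratic in the terms $X$ of $p$ and of its inputs. The term $\Theta_p$ is a polynomial in $\lambda$ and in the terms $X,Y$ of these cells, and it vanishes when $X$ and $Y$ do. Both may involve complex conjugates. The part of charge three can always be solved for uniquely and plays no role. The parts of negative charge follow by conjugation.

We solve (2.2) cell by cell. At the root everything vanishes. At a relay there is a unique solution, by (H.ii). At a critical cell the first equation is solvable if and only if

$$
\textstyle\sum_{j\ge1}w^*a_jX_{\sigma_j(p)}=0. \tag{2.3}
$$

In that case we normalize $w^*X_p=z_p$, so that $X_p-z_pv$ depends only on earlier variables. The second equation has a unique solution. The third has a unique solution with $w^*Z_p=0$ once we set

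$$
G_p=w^*\Theta_p+\textstyle\sum_{j\ge1}w^*a_jZ_{\sigma_j(p)}. \tag{2.4}
$$

**Definition.** A network of this kind is *compensated* if (2.3) holds at each critical cell, for every $f$ that satisfies (H.i) and (H.ii). We then call $z'=G(z,1)$ its *amplitude equations*. △

The field $G$ is triangular and depends continuously on the 3-jet of $f$. Appending cells does not change its existing components. Setting the earlier variables to zero shows that

$$
G_p=\alpha\lambda z_p+\beta|z_p|^2z_p+P_p,
$$

where every monomial of $P_p$ contains an earlier variable.

**Proposition 2.1.** *A compensated network has a center manifold with coordinates $z$ in which the vector field is triangular. For $\lambda>0$, the rescaling $z\mapsto\sqrt\lambda\,z$, $\tau=\lambda t$ turns this field into*

$$
z'=\frac{i\omega}{\lambda}z+G(z,1)+O(\sqrt\lambda), \tag{2.5}
$$

*where the error is measured in $C^r$ on compact sets, for any given $r$. Moreover, there is a neighborhood $U$ of the origin of $V^C$ such that the following holds for small $|\lambda|$.*

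1. *If $\lambda\le0$, the origin is asymptotically stable and attracts $U$.*
2. *If $\lambda>0$, every orbit starting in $U$ is asymptotic to an orbit of (2.5) in a trapping ellipsoid $\mathcal B$. This ellipsoid can be chosen arbitrarily large, independent of small $\lambda$, and locally independent of $f$.*

*Proof.* The linear part $X+\bar X$ of $K$ is injective, because $X_p-z_pv$ depends only on earlier variables. It therefore parametrizes the center subspace and provides coordinates $\zeta$ as in Proposition 1.1. Define $z$ by requiring that the center component of $K(z,\lambda)$ has coordinates $\zeta$. This change of variables is triangular and tangent to the identity.

Write the center manifold as $x=K+s$, with $s(z,\lambda)$ in the stable subspace. Write the reduced field as $i\omega z+G+\mathcal R$. Suppose that the lowest nonzero part of $(s,\mathcal R)$ has weight at most three. By (2.1) this part satisfies

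$$
(X+\bar X)(\mathcal R)+D_zs\cdot i\omega z=\mathcal Ls,
$$

where $\mathcal L$ is the linearization of (1.1). The center component gives $\mathcal R=0$. The stable component gives $s=0$, since $i\omega\mathbb Z$ contains no stable eigenvalue. This is a contradiction, so $\mathcal R$ has no terms of weight at most three. This proves (2.5).

The origin is an equilibrium for all $\lambda$, so $|\mathcal R|\le \mathrm{const}\cdot|z|\,(|z|^3+|\lambda||z|+\lambda^2)$. Write $G=\lambda G^{(1)}+G^{(3)}$, and use the inner product $\langle z,\tilde z\rangle=\sum_j\delta_j\operatorname{Re}(\bar z_j\tilde z_j)$. Choose $\delta_1\gg\delta_2\gg\dots>0$ successively. Young's inequality then gives

$$
\langle z,G^{(1)}\rangle\ge\tfrac12\|z\|^2,\qquad\langle z,G^{(3)}\rangle\le-c_0\|z\|^4
$$

for some $c_0>0$. For small $z$ and $\lambda$ it follows that

$$
\frac{d}{dt}\|z\|^2\le \mathrm{const}\cdot\max(\lambda,0)\,\|z\|^2-c_0\|z\|^4 .
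$$

This proves both claims on the center manifold. They extend to $U$ because all other eigenvalues are stable, so that the center manifold attracts exponentially with a continuous asymptotic phase [25]. ∎

In the amplitude equations the set $|z_1|=1$ is invariant and attracting. On this set we use the coordinates $u_p=z_p/z_1$, so that $u_1=1$. They obey the *rotating frame equations*

$$
u_p'=L(u_p)+P_p(u),\qquad L(u):=c\,(1-|u|^2)\,u. \tag{2.6}
$$

These equations do not change if we replace $\lambda$ by $|z_1|^2$ in $P_p$.

## 3 Universal Hopf bifurcations in feedforward networks

In this section $n=3$. Define

$$
N_j(s)=a_j(s-a_0-a_j)^{-1},\qquad M(s)=N_1(s)N_2(s).
$$

Since $w^*(i\omega-a_0)=0$, we have $w^*N_j(i\omega)=-w^*$. Hence $w^*M(i\omega)=w^*$. Our last assumption says that a long line of relays damps everything except this one component.

- **(H.iii)** The eigenvalue $1$ of $M(i\omega)$ is algebraically simple. Its other eigenvalues, and all eigenvalues of $M(0)$ and $M(2i\omega)$, have modulus less than $1$.

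Let $\mathcal H$ be the set of response functions that satisfy (H.i)–(H.iii). It is open among the response functions with a Hopf point at $(0,0)$. Any family close to a member of $\mathcal H$ has a nearby synchronous branch and Hopf point, so it belongs to $\mathcal H$ after a translation.

*Remark 3.1.* Let $f=f_0(x_0,\lambda)+\kappa f_1(x_0,\dots,x_3,\lambda)$, where $f_0$ satisfies (H.i) and $f_1$ vanishes for $x_1=x_2=x_3=0$. Write $a_j=\kappa b_j$ for $j\ge1$, and assume $\operatorname{Re}w^*b_jv<0$. Then $f\in\mathcal H$ for all small $\kappa>0$.

Indeed, the eigenvalue of $a_0+\sum_Ja_j$ near $i\omega$ is $i\omega+\kappa\sum_Jw^*b_jv+O(\kappa^2)$. As $\kappa\to0$, the matrices $N_j(0)$ and $N_j(2i\omega)$ tend to zero, while $N_j(i\omega)\to-b_jvw^*/(w^*b_jv)$. So $M(i\omega)$ tends to a projection of rank one. △

The construction has three parts. We first show that relays can deliver any cubic forcing to a new critical cell. We then use this to generate arbitrary periodic signals. Finally, these signals steer $m$ further cells so that they perform the map $g$.

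### 3.1 Circuits of relays

Fix $f\in\mathcal H$ and a compensated network, and consider its extensions by relays. They all have the same variables $z$ and the same field $G$. Let $\mathcal P$ be the complex span of the monomials $z_az_b\bar z_k$. We regard polynomials of weight three and charge one as elements of $\mathcal P$ by substituting $\lambda=|z_1|^2$.

**Definition.** For a relay $p$ of type $j$, put $E=w^*a_jX_p$ and $F=w^*a_jZ_p\in\mathcal P$. We call the linear form $E$ the *output* of $p$, and the triple $(X_p,Y_p,F)$ its *state*. The root has state zero. A cell $p$ is *matched* if each input $\sigma_j(p)\ne p$ is either the root or a relay of type $j$. △

Consider a matched relay $p$ whose other inputs have data $E_j,F_j$. Applying $w^*$ to (2.2) gives

$$
E=-\sum E_j,\qquad F=-\sum F_j+w^*\bigl(X_p(G)-\Theta_p\bigr). \tag{3.1}
$$

The first identity contains no coefficient of $f$. This is what makes our cancellations exact.

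We use three circuits of matched relays. Each starts and ends at relays of type 1, and all unused inputs come from the root.

| Circuit | Appended relays | Effect on outputs |
|---|---|---|
| stage | type 2, then type 1 | $E\mapsto E$ |
| inverter | type 2, then type 3, then type 1 | $E\mapsto-E$ |
| adder | type 2 after one entry and type 3 after the other, both feeding one relay of type 1 | $(E,E')\mapsto E+E'$ |

By (2.2) and (3.1), each circuit acts on states by a real polynomial map that sends zero to zero. The new pair $(X,Y)$ depends only on the old pairs $(X,Y)$. The terms $F$ combine in the same way as the outputs, up to an added function of the old pairs $(X,Y)$.

**Lemma 3.2.** *There are vectors $\xi,\eta^0,\eta^2$ and numbers $c_1,c_2,c_3$, depending only on the 3-jet of $f$ and continuously so, with the following property. Let $(X_k,Y_k,F_k)$ result from applying $k$ stages to a state with output $E$. Then, exponentially fast,*

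$$
(X_k,Y^0_k,Y^2_k)\to(\xi E,\ \eta^0|E|^2,\ \eta^2E^2),
$$

$$
F_{k+1}-F_k\to S(E):=c_1E(G)+c_2|z_1|^2E+c_3|E|^2E .
$$

*If $E=0$, then $F_k-F_0$ has a limit that depends only on $(X_0,Y_0)$.*

*Proof.* By (2.2) we have $a_1X_{k+1}=M(i\omega)\,a_1X_k$. By (H.iii), $a_1X_k$ converges exponentially to a fixed vector times $w^*a_1X_0=E$. The terms $X$ of both cells of the next stage are linear functions of $a_1X_k$, so they converge as well.

Similarly, $a_1Y^l_{k+1}$ equals $M(il\omega)\,a_1Y^l_k$ plus a term of charge $l$ that is quadratic in $X_k$. Since $M(il\omega)$ has spectral radius less than one, the terms $Y$ of both cells converge exponentially to limits of the stated form. Inserting these limits into (3.1) for the two cells of a stage gives $S(E)$. If $E=0$, the increments of $F_k$ are summable. ∎

Put $\xi_1=\xi$, and $\xi_j=-(i\omega-a_0-a_j)^{-1}a_1\xi$ for $j=2,3$. Then $w^*a_j\xi_j=1$ for all three values of $j$. A matched relay of type $j$ whose only nonzero input has $X=\xi E$ has $X=-\xi_jE$.

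We impose two genericity conditions. A third follows in Section 3.2.

- **(G.i)** $w^*a_3v\ne0$, and the number $\mu=w^*a_3\xi$ satisfies $\mu\notin\mathbb R$ and $|\mu|^2\notin\mathbb Z$.
- **(G.ii)** $c_3\ne0$.

Both are assumed in the rest of this subsection.

**Lemma 3.3.** *The outputs of relays of type 1, taken over all extensions, are dense in the space of complex linear forms in $z$.*

*Proof.* Let $\mathcal E$ be their closure. The adder and the inverter show that it is an additive group.

For any cell $p$, append a relay of type 1 whose second input is the root and whose third input is $p$. By (2.2) its output is $-w^*a_3X_p$. Take for $p$ the end of a long sequence of stages. Lemma 3.2 then shows that $\mu\mathcal E\subset\mathcal E$.

Thus $\{t\in\mathbb C:t\mathcal E\subset\mathcal E\}$ is a closed subring that contains $1$ and $\mu$. If it were discrete, it would be a lattice preserved by multiplication by $\mu$, and $|\mu|^2$ would be an integer. So it contains a real line. It also contains $\mu$ times this line, and hence equals $\mathbb C$.

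It follows that $\mathcal E$ is a complex subspace. Taking $p$ critical shows that $\mathcal E$ contains the sum of $(w^*a_3v)z_p$ and a form in earlier variables. These forms span the whole space. ∎

**Lemma 3.4.** *Let $p$ be a relay of type 1 with output $E$, and let $F\in\mathcal P$. There is a sequence of relays of type 1, in suitable extensions, whose states converge to*

$$
(\xi E,\ \eta^0|E|^2,\ \eta^2E^2,\ F), \tag{3.2}
$$

*and whose outputs equal that of $p$ for every response function.*

*Proof.* Call a relay of type 1 *silent* if its output vanishes for every response function. Let $\mathcal Z$ be the closure of the set of states of silent relays. It is invariant under the three circuits. Hence $\mathcal F=\{F:(0,0,F)\in\mathcal Z\}$ is a closed subgroup of $\mathcal P$. We claim that $\mathcal F=\mathcal P$.

Take any relay of type 1, with output $E'$, and let $l\in\{0,1\}$. Apply $k+l$ stages to it. Using an inverter and an adder, subtract the result of $k$ stages. This gives a silent relay. Its state involves $F_k$ and $F_{k+l}$ only through their difference. As $k\to\infty$, the state therefore converges to

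$$
(X_*,\ Y_*,\ F_*+l\,S(E')),
$$

where $X_*,Y_*,F_*$ do not depend on $l$.

Now apply further stages to this limit, which has output zero. By Lemma 3.2 we obtain $F_{**}+l\,S(E')\in\mathcal F$, with $F_{**}$ independent of $l$. So $S(E')\in\mathcal F$. By Lemma 3.3 this holds for every linear form $E'$. Therefore

$$
S(2E')-2S(E')=6c_3|E'|^2E'\in\mathcal F .
$$

The polynomials $|E'|^2E'$ are closed under multiplication by complex scalars, and they span $\mathcal P$ by polarization. This proves the claim.

Finally, add to $p$ a silent relay whose state is close to $(0,0,F')$, and apply $k$ stages. As the silent state tends to $(0,0,F')$, the result tends to a state $(X_k,Y_k,F_k+F')$, where $X_k,Y_k,F_k$ do not depend on $F'$. Choose $k$ large, and then $F'=F-F_k$. ∎

Let $\Pi=\{\zeta\in\mathbb C^3:\zeta_1+\zeta_2+\zeta_3=0\}$.

**Proposition 3.5.** *There are polynomials $A_1,A_2,A_3,A_4$ on $\Pi$, of bidegrees $(0,1)$, $(1,0)$, $(1,1)$, $(2,0)$ in $(\zeta,\bar\zeta)$, with the following property. For every $\zeta\in\Pi$ and $P\in\mathcal P$, the network has compensated extensions with one new critical cell whose rotating frame equation has coefficients arbitrarily close to those of*

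$$
u'=L(u)+A_1(\zeta)u^2+A_2(\zeta)|u|^2+A_3(\zeta)u+A_4(\zeta)\bar u+P(u_1,\dots,u_q). \tag{3.3}
$$

*The coefficient of $|u|^2u$ is exact. The $A_k$ depend only on $f$, and are defined and continuous on all of $\mathcal H$.*

*Proof.* By Lemma 3.3, choose outputs $E_1$ and $E_2$ close to $\zeta_1z_1$ and $\zeta_2z_1$. Use an adder and an inverter to produce $E_3=-E_1-E_2$.

By Lemma 3.4 there are relays of type 1 with outputs $E_1$, $-E_2$, $-E_3$ and with states close to the form (3.2). We take $F=0$ for the last two and leave $F$ free for the first. Follow the last two by matched relays of types 2 and 3. For each $j$ we now have a relay of type $j$ with output $E_j$. Let these be the inputs of the new cell $p$.

Condition (2.3) reads $E_1+E_2+E_3=0$. It holds for every response function, so the extension is compensated. By (2.4),

$$
G_p=w^*\Theta_p+F_1+F_2+F_3 .
$$

In the limit, input $j$ has $X=\xi_j\zeta_jz_1$, and its terms $Y$ are fixed vectors times $|\zeta_jz_1|^2$ and $(\zeta_jz_1)^2$. Hence $w^*\Theta_p$ tends to a polynomial of weight three and charge one in $\lambda$, $z_p$ and $\zeta z_1$, determined by $f$ alone. Its terms that contain $z_p$ or $\bar z_p$ give $L$ and define the $A_k$. All other terms of $G_p$ lie in $\mathcal P$. We choose $F_1$ so that they add up to $P$. ∎

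Taking $\zeta=0$, we can thus append the equation $u'=L(u)+P$ for any $P\in\mathcal P$, up to an arbitrarily small error.

### 3.2 Generating periodic signals

We first need a cell that does not lock to the pacemaker. Consider (3.3) with $q=1$, so that $P$ is a constant. Replace $\zeta$ by $\delta\zeta$ with $\delta>0$ small, and take $P=\delta A_0(\zeta)$, where

$$
A_0=(c/\bar c)\,\overline{A_1}-A_2 .
$$

Write $u=\exp(c\rho+i\varphi)$ with $\rho$ and $\varphi$ real. Then (3.3) becomes

$$
\rho'=1-e^{2\rho}+\operatorname{Re}W,\qquad\varphi'=\operatorname{Im}(\bar c\,W),
$$

where

$$
W=\delta\,(A_1u+A_2\bar u+A_0/u)+\delta^2(A_3+A_4\bar u/u).
$$

The attracting circle $\rho=0$ persists for small $\delta$, and $\rho=O(\delta)$ on the perturbed circle. By the choice of $A_0$, the term of order $\delta$ in $\varphi'$ vanishes at $\rho=0$. On the perturbed circle we therefore have $\varphi'=O(\delta^2)$, and hence

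$$
\rho=\tfrac\delta2\operatorname{Re}\bigl(A_1e^{i\varphi}+(A_2+A_0)e^{-i\varphi}\bigr)+O(\delta^2).
$$

Substituting this into the equation for $\varphi$ gives

$$
\varphi'=\delta^2Q(e^{-i\varphi}\zeta)+O(\delta^3), \tag{3.4}
$$

where $Q$ is a real quadratic form on $\Pi$. The argument of $Q$ has this form because the equation is invariant under simultaneous rotation of $u$ and $\zeta$. The form $Q$ is the sum of $\operatorname{Im}(\bar c(A_3+A_4))$ and a form determined by $c$, $A_1$ and $A_2$. Our third genericity condition is the following.

- **(G.iii)** There is a $\zeta\in\Pi$ such that $Q(e^{i\varphi}\zeta)\ne0$ for all $\varphi$.

Let $\mathcal G$ be the set of $f\in\mathcal H$ that satisfy (G.i)–(G.iii). These conditions involve only the 3-jet of $f$, and they do not depend on the normalization of $v$.

**Lemma 3.6.** *The set $\mathcal G$ is open and dense in $\mathcal H$.*

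*Proof.* Each condition is open, so it suffices to show that each is dense.

For (G.i), note that $v$, $w^*$ and $\xi\neq0$ do not depend on $a_3$. The covector $w^*$ maps $V$ onto $\mathbb C$. So the real linear maps $a_3\mapsto w^*a_3v$ and $a_3\mapsto w^*a_3\xi$ are onto $\mathbb C$. This gives density.

For (G.ii), note that $(i\omega-a_0-a_1)\xi_1=-a_2\xi_2$. By (H.ii) with $J=\{1,2\}$, this implies $\xi_1+\xi_2\ne0$. Choose a real linear form $\ell$ with $\ell(\xi_1+\xi_2)\ne0$, and a vector $b\in V$ with $w^*b\ne0$. Add $\varepsilon\,\ell(x_0)^3b$ to $f$. By (3.1), this changes $c_3$ by

$$
-3\varepsilon\,w^*b\,\bigl(|\ell\xi_1|^2\ell\xi_1+|\ell\xi_2|^2\ell\xi_2\bigr).
$$

This is nonzero, because $t\mapsto|t|^2t$ is odd and injective.

For (G.iii), write $Q$ as a Hermitian form plus the real part of a complex quadratic form. Since $\dim_{\mathbb C}\Pi=2$, the complex form vanishes at some $\zeta\ne0$. Then $Q(e^{i\varphi}\zeta)$ is constant in $\varphi$. Choose a real matrix $B$ with $Bv=iv$, and add

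$$
\varepsilon\,(|x_1|^2+|x_2|^2+|x_3|^2)\,Bx_0
$$

to $f$. This does not change $c$, $A_1$ or $A_2$. It does not change $A_4$ either, because $w^*B\bar v=0$. It changes $A_3(\zeta)$ by $2i\varepsilon\sum_j|\xi_j\zeta_j|^2$. The constant value of $Q$ therefore changes by $2\varepsilon\sum_j|\xi_j\zeta_j|^2\ne0$. ∎

From now on $f\in\mathcal G$.

**Definition.** A *generator of period $T$* is a compensated network whose rotating frame equations have two properties.

1. The planar equation for $u_2$ has a hyperbolic source $u_*$ and a periodic orbit of minimal period $T$.
2. Over this orbit, the full system has a hyperbolic attracting $T$-periodic orbit $u^\circ(\tau)$, which attracts all points with $u_2\ne u_*$. △

**Lemma 3.7.** *There is a $T_*$ such that the periods of generators are dense in $[T_*,\infty)$.*

*Proof.* Take $\zeta$ as in (G.iii) and $\delta$ small. The equation considered above differs from $u'=L(u)$ by small terms of degree at most two. It therefore has a source near $0$, and all other orbits tend to the invariant circle. By (3.4), this circle is a periodic orbit. It is hyperbolic, because the divergence along it is close to $-2$.

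The period depends continuously on $\delta$ and tends to infinity as $\delta\to0$. The phase portrait persists under the small errors allowed in Proposition 3.5, and the period changes arbitrarily little. ∎

**Lemma 3.8.** *Let a generator of period $T$ and finitely many continuous $T$-periodic complex functions be given. The generator extends to a larger one in which each of these functions is uniformly approximated, as closely as we wish, by a linear combination of $u^\circ_1=1,u^\circ_2,u^\circ_3,\dots$*

*Proof.* Let $\mathfrak A$ be the set of continuous functions on $\mathbb R/T\mathbb Z$ that can be approximated in this way starting from every generator that extends the given one. It is a closed linear space. It contains $1$ and $u_2^\circ$, and $u_2^\circ$ separates points. By the Stone–Weierstrass theorem, it suffices to show that $\mathfrak A$ is closed under $(\phi_1,\phi_2)\mapsto\phi_1\overline{\phi_2}$.

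So let $\phi=\ell_1\overline{\ell_2}$, where $\ell_1$ and $\ell_2$ are linear forms in the variables of a generator. Fix a real number $k\ge2$. The field $L(u)-L(k)$ equals $-c\nabla\Psi$, where

$$
\Psi=\tfrac14|u|^4-\tfrac12|u|^2+(k-k^3)\operatorname{Re}u .
$$

Along its orbits $\Psi'=-|\nabla\Psi|^2$. The function $\Psi$ is proper and bounded below, and its only critical point is $k$. Hence $k$ attracts the whole plane. The linearization at $k$ is

$$
B\eta=c\,\bigl((1-2k^2)\eta-k^2\bar\eta\bigr).
$$

It has negative trace and positive determinant, and so does the limit of $B/k^2$ as $k\to\infty$.

By Proposition 3.5, append a cell whose equation is

$$
u'=L(u)-L(k)-\delta B\phi
$$

up to an error $o(\delta)$ in its coefficients. This is possible because $u_1=1$, so that the constants, $\phi$ and $\bar\phi$ all come from $\mathcal P$.

Let $\delta$ be small, and let the earlier variables converge to their periodic orbit. Then $u$ enters a small neighborhood of $k$, in which its equation is uniformly contracting in a suitable norm. So the extension is a generator. As $\delta\to0$, the function $(u^\circ-k)/\delta$ converges uniformly to the periodic solution of $\eta'=B(\eta-\phi)$. By variation of constants, this solution converges uniformly to $\phi$ as $k\to\infty$. ∎

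### 3.3 The attractor of the entire network

The last $m$ critical cells, which we call the *working cells*, will imitate the control system

$$
y_j'=L(y_j)+b_j(\tau)+\sum_{k<j}b_{jk}(\tau)\,y_k,\qquad j=1,\dots,m. \tag{3.5}
$$

The following result is proved in the appendix.

**Proposition 3.9.** *Let $\hat g\colon\mathbb C^m\to D^m$ be a cascade embedding. On any compact set and for any $r$, it can be $C^r$-approximated by time-$T$ maps of (3.5), for suitable $T$ and smooth complex controls supported in $(0,T)$.*

**Theorem 3.10.** *Let $f\in\mathcal G$, let $g\colon\overline D^m\to D^m$ be a cascade embedding, and let $r\ge1$ and $\varepsilon>0$. Then there are a feedforward network, a neighborhood $U$ of the origin of $V^C$ and a number $\lambda_0>0$ such that (1.1) has the following properties.*

1. *For $-\lambda_0<\lambda\le0$, the origin is asymptotically stable and attracts $U$.*
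2. *For $0<\lambda<\lambda_0$, there is a compact, asymptotically stable invariant set $\mathcal A_\lambda$ that attracts Lebesgue almost every point of $U$. All its points have norm of order $\sqrt\lambda$.*
3. *For these $\lambda$, there is a $C^1$-embedded copy $\Sigma_\lambda$ of $S^1\times\overline D^m$ whose points return to it after a time of order $1/\lambda$. The first return map has the form*
$$
\mathsf P_\lambda(\theta,y)=\bigl(h_\lambda(\theta),\,g_{\lambda,\theta}(y)\bigr),\qquad\sup_\theta\|g_{\lambda,\theta}-g\|_{C^r}<\varepsilon,
$$
*where $h_\lambda$ is a circle diffeomorphism. The set $\mathcal A_\lambda$ is the union of the orbits through $\bigcap_{k\ge0}\mathsf P_\lambda^k(\Sigma_\lambda)$.*

*The same network has these properties for every response function in a neighborhood of $f$ in $\mathcal H$, with $U$ and $\lambda_0$ depending on that function.*

*Proof.* *Step 1: the controls.* Choose $R\ge\sqrt m$ such that every curve $y(\tau)$, $\tau\ge0$, that satisfies

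$$
(|y|^2)'\le3m-|y|^4/m \tag{3.6}
$$

has $|y(\tau)|\le R$ for $\tau\ge1$, whatever its initial value. Let $\Phi_s$ be the flow of $L$, acting on each coordinate. It restricts to a diffeomorphism of $\overline D^m$. Fix $s>\max(1,T_*)$.

The map $g\circ\Phi_s^{-1}$ is a cascade embedding of a slightly larger polydisc into $D^m$. In each coordinate, precompose it with a diffeomorphism from $\mathbb C$ onto the larger disc that is the identity on $\overline D$. This extends it from $\overline D^m$ to a cascade embedding $\mathbb C^m\to D^m$.

Apply Proposition 3.9 to this extension on the ball $|y|\le R$, and precede the resulting controls by zero controls on $[0,s]$. We obtain controls on an interval $[0,T]$, with $T>T_*$, that vanish near both ends. Their time-$T$ map is as close as we like to $g$ on $\overline D^m$. Their map from time $s$ to time $T$ sends the ball $|y|\le R$ into $D^m$.

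*Step 2: the network.* After stretching the controls very slightly in time, we may assume by Lemma 3.7 that $T$ is the period of a generator. By Lemma 3.8, extend this generator until all controls are well approximated by linear forms $\ell_j(u^\circ)$ and $\ell_{jk}(u^\circ)$. By Proposition 3.5, append $m$ working cells whose equations are close to

$$
y_j'=L(y_j)+\ell_j(u)+\sum_{k<j}\ell_{jk}(u)\,y_k .
$$

Let $g_0$ be the time-$T$ map of their actual rotating frame equations, driven by $u^\circ$. If the approximations are good enough, then $\|g_0-g\|_{C^r}<\varepsilon/2$ on $\overline D^m$.

During the initial interval with zero controls, the working cells obey $y_j'=L(y_j)$ up to a polynomial of degree at most three with small coefficients. So (3.6) holds during this interval. Hence, for good enough approximations, $g_0$ maps all of $\mathbb C^m$ into a compact subset of $D^m$.

The network is now fixed. Proposition 2.1 gives claim 1, the neighborhood $U$, and an ellipsoid $\mathcal B$. We take $\mathcal B$ large enough to contain the section constructed next.

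*Step 3: the return map.* The rotations of $u^\circ$ form an attracting torus $\mathbb T_0$ for the amplitude equations of the generator. Since (2.5) is triangular, the generator variables obey a closed system of the form (1.2). For small $\lambda$, Lemma 1.3 gives an attracting torus $\mathbb T_\lambda$ close to $\mathbb T_0$.

Extend the time along $u^\circ$ to a smooth rotation-invariant function $\psi$ near $\mathbb T_0$, with values in $\mathbb R/T\mathbb Z$. The large term in (2.5) does not affect $\psi$, so $\psi'=1+o(1)$ on $\mathbb T_\lambda$. Thus $\{\psi=0\}\cap\mathbb T_\lambda$ is a circle and a global section of $\mathbb T_\lambda$, with return time $T+o(1)$ in the variable $\tau$. Let $h_\lambda$ be its return map.

Let $y$ denote the working variables divided by $z_1$. Let $\Sigma_\lambda$ be the product of the circle with $\{y\in\overline D^m\}$. The large term in (2.5) also cancels from the equation for $y$. Along any orbit in $\mathbb T_\lambda$ between two returns, this equation is therefore $o(1)$-close to the one that defines $g_0$. The estimate is uniform in time and holds in $C^r$ with respect to bounded $y$. So $g_{\lambda,\theta}\to g_0$ in $C^r$ on bounded sets, uniformly in $\theta$.

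Let $\mathcal A_\lambda$ be the union of all complete orbits in $\mathcal B$ that lie over $\mathbb T_\lambda$. It is the maximal invariant set in the part of $\mathcal B$ over a trapping neighborhood of $\mathbb T_\lambda$. Hence it is compact and asymptotically stable. On it we have $|z_1|=1+o(1)$, which gives the estimate on its norm. By Step 2, each of its orbits has $y\in D^m$ whenever $\psi=0$. This proves claim 3.

*Step 4: almost every orbit.* An orbit starting at $x\in U$ is asymptotic to an orbit $z(\tau)$ of (2.5) in $\mathcal B$. There are three cases.

First, suppose that $z_1\equiv0$. Then $x$ projects into the stable manifold of the origin in the subnetwork that ends with the pacemaker. This manifold has codimension two, so such points $x$ form a null set. In the other two cases $z_1\not\equiv0$, and the planar equation for $z_1$ shows that eventually $|z_1|=1+o(1)$.

Next, apply Lemma 1.3 to the circle $\{|z_1|=1,\ z_2=u_*z_1\}$ in the first two variables. We obtain an open neighborhood $\mathcal N$ and a normally hyperbolic circle with two unstable directions. This circle is also normally hyperbolic in the phase space of the subnetwork that ends with the second critical cell, because the remaining directions are strongly contracted. If $(z_1,z_2)$ eventually stays in $\mathcal N$, then $x$ projects into its stable manifold. These points $x$ also form a null set.

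In the remaining case, the generator variables come $o(1)$-close to the compact set of points in the projection of $\mathcal B$ with $|z_1|=1$ and $(z_1,z_2)\notin\mathcal N$. By the definition of a generator, a compact neighborhood of this set lies in the basin of $\mathbb T_0$. By Lemma 1.3, it lies in the basin of $\mathbb T_\lambda$ for small $\lambda$. So the $\omega$-limit set of $x$ is contained in $\mathcal A_\lambda$. This proves claim 2.

*Step 5: robustness.* The network is compensated, so Proposition 2.1 applies to every $\tilde f\in\mathcal H$ near $f$, with the same $\mathcal B$. The amplitude equations for $\tilde f$ are close to those for $f$. Steps 3 and 4 used only that the error in (2.5) is triangular, vanishes at the origin and is sufficiently small on $\mathcal B$. They therefore apply to $\tilde f$. ∎

**Corollary 3.11.** *Let $f\in\mathcal G$.*

1. *Let $\Lambda\subset D^m$ be a compact hyperbolic set of $g$. If $\varepsilon$ is small enough, then for every small $\lambda>0$ the map $\mathsf P_\lambda$ has an invariant set on which it is topologically conjugate to $h_\lambda\times g|_\Lambda$. If $\Lambda$ is an attractor, this set is attracting.*
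2. *There is a feedforward network with the following property. For small $\lambda\le0$ the origin attracts a fixed neighborhood $U$. For every small $\lambda>0$, almost every point of $U$ tends to an attracting set whose return map is conjugate to the product of a circle diffeomorphism and a Plykin attractor. Every orbit in this set has a positive Lyapunov exponent.*

*Proof.* For the first claim we use the usual shadowing argument [15]. Fix $\theta\in S^1$ and $y\in\Lambda$. Consider the equations

$$
y_{k+1}=g_{\lambda,h_\lambda^k(\theta)}(y_k),\qquad k\in\mathbb Z,
$$

for sequences that are uniformly close to $(g^k(y))_k$. They are a $C^1$-small perturbation of $y_{k+1}=g(y_k)$. By hyperbolicity, the linearization of the latter equations has a uniformly bounded inverse on $\ell^\infty$. So there is a unique solution within a fixed small distance, and it lies at distance $O(\varepsilon)$.

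The map $(\theta,y)\mapsto(\theta,y_0)$ is continuous by uniqueness and injective by expansivity. It is the required conjugacy. Suppose that $\Lambda$ is an attractor with a small trapping neighborhood $N$. Then $S^1\times N$ is trapping for $\mathsf P_\lambda$. Every complete orbit in it is shadowed by an orbit in $\Lambda$, so by uniqueness it belongs to the set just constructed.

For the second claim, take Plykin's diffeomorphism of the sphere [20; 15, Section 17.2]. It has four sources, and all other points tend to a one-dimensional hyperbolic attractor. Remove a small disc around one source. This gives an embedding $g\colon\overline D\to D$, which we may take to preserve orientation. Apply Theorem 3.10 with $\varepsilon$ small.

The map $g_0$ from Step 2 then has three sources, and all its other orbits enter $N$. The sources correspond to three invariant tori of the amplitude equations, to which Lemma 1.3 applies. As in Step 4, the points whose orbits eventually stay in the associated neighborhoods form a null set.

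Any other point attracted to $\mathcal A_\lambda$ has an $\omega$-limit point in $\mathcal A_\lambda$ outside these neighborhoods. For the amplitude equations, the points of $\mathcal B$ over $\mathbb T_0$ that lie outside these neighborhoods reach the interior of $S^1\times N$ in bounded time. The same is therefore true over $\mathbb T_\lambda$ for small $\lambda$. So the $\omega$-limit point lies in the open basin of the attracting set from the first claim, and hence so does the original point. Finally, the unstable cone field of $g$ remains invariant and expanded, which gives the positive exponent. ∎

Taking products of Plykin maps gives attracting sets with any prescribed number of expanding directions, all for the same cell $f$.

*Remark 3.12.* The circle in Theorem 3.10 records the phase of the pacemaker. We do not control $h_\lambda$, so the attracting sets need not be transitive. The proof gives no bound on the number of cells. Robustness refers to perturbations of the common response function, as is usual for homogeneous networks. Finally, (H.iii) is a real restriction on $f$, and we do not claim that it is necessary. △

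## 4 An example

We return to the network (0.1), which has $n=2$. Cell 0 is the root, cell 1 is the pacemaker, and cells 2 and 4 are relays of type 1. Cells 2 and 3 have the same inputs. Applying $w^*$ to the first equation of (2.2) at cell 2 therefore gives (2.3) at cell 3. The same holds for cells 4 and 5. So the network is compensated.

**Theorem 4.1.** *For the network (0.1) with $V=\mathbb R^2$, there is a nonempty open set of response functions satisfying (H.i) and (H.ii) with the following property. The origin is asymptotically stable for small $\lambda\le0$. For every small $\lambda>0$ there is a compact invariant set, within $O(\sqrt\lambda)$ of the origin, whose return map is conjugate to the product of a circle diffeomorphism and a horseshoe. In particular, the flow has positive topological entropy.*

*Proof.* Identify $V$ with $\mathbb C$. For positive constants $a$, $b$ and $\Gamma$, put $y=x-x'$ and

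$$
f(x,x',x'',\lambda)=ix-x'-bx''+\bigl(\lambda+(-1+i\Gamma)|y|^2+a|x''|^2\bigr)y+\frac{2\Gamma}{b^2}(x'')^2\,\bar y .
$$

This function satisfies (H.i) and (H.ii). On the center manifold, use the coordinates $z_1=x_1$, $z_2=x_3-x_2$ and $z_3=x_5-x_4$. Then $x_0=0$, and $x_3=z_2-bz_1$ up to terms of weight three. The resulting amplitude equations agree with those of Section 2 up to a triangular linear change of variables. In the time $\Gamma\tau$, the rotating frame equations are

$$
\begin{aligned}
u_2'&=i(|u_2|^2-1)u_2+2b^{-2}\bar u_2+\Gamma^{-1}\bigl(1+a-|u_2|^2\bigr)u_2,\\
u_3'&=i(|u_3|^2-1)u_3+2(1-u_2/b)^2\,\bar u_3+\Gamma^{-1}\bigl(1+a|u_2-b|^2-|u_3|^2\bigr)u_3 .
\end{aligned}
$$

We choose $a$, then $b$, and then $\Gamma$.

For $\Gamma^{-1}=b^{-1}=0$, the second equation is $u'=i\,\partial H/\partial\bar u$, with

$$
H=\tfrac12|u|^4-|u|^2-2\operatorname{Im}(u^2).
$$

The origin is a saddle with eigenvalues $\pm\sqrt3$. The level set $H=0$ is a figure eight that contains no other equilibrium. Let $u_h$ be one of its homoclinic solutions. Since $u_h$ decays exponentially, the Fourier transform

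$$
I(a)=\int_{-\infty}^\infty u_h(\tau)^2e^{-ia\tau}\,d\tau
$$

is real analytic. It is not identically zero, so we can fix $a>0$ with $I(a)\ne0$.

For $\Gamma^{-1}=0$ the first equation is also Hamiltonian. When $b^{-1}=0$, the average radial effect of the term $(1+a-|u_2|^2)u_2$ has a simple zero on the closed orbit $\sqrt{1+a}\,e^{ia\tau}$. For large $b$ this simple zero persists, on a closed orbit at distance $O(b^{-2})$. By Melnikov's method for periodic orbits [12, Section 4.6], this orbit is the limit of hyperbolic attracting cycles as $\Gamma\to\infty$.

Drive the second equation by this closed orbit, still with $\Gamma^{-1}=0$. Its Hamiltonian is

$$
H+4b^{-1}\operatorname{Im}(\bar u_2u_3^2)+O(b^{-2}).
$$

As a function of the forcing phase $\varphi$, the Melnikov potential along $u_h$ is $4\sqrt{1+a}\,\operatorname{Im}(e^{-i\varphi}I(a))$. Its critical points are nondegenerate. For large $b$, the period map therefore has a transverse homoclinic point, and hence a horseshoe [12, Sections 4.5 and 5.3]. Fix such a $b$. The horseshoe persists for large finite $\Gamma$.

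The amplitude equations now have an attracting torus in $(z_1,z_2)$, and the period map of $u_3$ over it has a horseshoe. The construction of the return map in Step 3 of Theorem 3.10 and the shadowing argument of Corollary 3.11 use only these facts. As in Step 5, they apply to all nearby response functions. Stability for $\lambda\le0$ follows from Proposition 2.1. ∎

*Remark 4.2.* The same cancellation occurs at a steady state bifurcation with scalar cells and $a_0=0$. The leading order equation of cell 2 says precisely that the quantity in condition (L) of [10] vanishes at cell 3. So (0.1) lies outside the hypotheses of the amplification theorem proved there. △

## Appendix

We prove Proposition 3.9. The idea is to shrink a given compact set to a tiny scale, at which the drift $L$ can be switched off on average. We perform the required deformation at that scale, and then let the unforced flow expand the result.

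Let $\mathcal W$ be the real vector space of fields on $\mathbb C^m$ whose $j$-th component has the form

$$
c\,\bigl(k_0Y_j+k_2\bar Y_j+2k_1|Y_j|^2+\bar k_1Y_j^2\bigr)+k_3+\sum_{l<j}k_{jl}Y_l . \tag{A.1}
$$

Here $k_0$ is real, the other coefficients are complex, and all are chosen independently for each $j$.

**Lemma A.1.** *The Lie algebra generated by $\mathcal W$ consists of all triangular real polynomial vector fields.*

*Proof.* First consider one variable $Y=a+ib$. The fields $k\bar Y$ generate $\mathfrak{sl}_2(\mathbb R)$, and the field $cY$ has nonzero trace. So we obtain all affine fields.

For $k\ge2$, the homogeneous fields of degree $k$ form the direct sum of two non-isomorphic irreducible $\mathfrak{sl}_2$-modules. One consists of the divergence-free fields, and is isomorphic to the binary forms of degree $k+1$. The other consists of the fields $pY$, where $p$ is a real form of degree $k-1$.

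The field $c(2|Y|^2+Y^2)$ lies in neither module. Indeed, its divergence is $8a$, and $c(2\bar Y+Y)$ is not always real. So we obtain all quadratic fields. Next,

$$
[a^2\partial_a,\,a^k\partial_b]=ka^{k+1}\partial_b,\qquad[a^k\partial_b,\,ab\,\partial_a]=a^{k+1}\partial_a-ka^kb\,\partial_b .
$$

The first bracket is nonzero and divergence-free. The second has divergence $a^k$. By induction we obtain all polynomial fields in one variable.

Now let $Y_j=a+ib$. Consider the real polynomials $p(Y_1,\dots,Y_{j-1})$ for which $p\,\partial_a$ lies in the Lie algebra. Taking brackets with fields in $Y_j$ shows that the Lie algebra then contains $p$ times any polynomial field in $Y_j$. These polynomials $p$ form an algebra, because $[p\,\partial_a,\tilde p\,a\,\partial_a]=p\tilde p\,\partial_a$. They include $\operatorname{Re}(kY_l)$ for all $l<j$ and $k\in\mathbb C$, as one sees by bracketing the coupling terms in (A.1) with $a\,\partial_a$. So they include all real polynomials in $Y_1,\dots,Y_{j-1}$. ∎

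We use the product formulas that approximate the flow of a sum, or of a bracket, by compositions of flows [1, Section 2.1]. They converge on any compact set on which the limiting flow is defined. Applying them to the prolonged fields on $r$-jets gives convergence in $C^r$.

**Lemma A.2.** *On compact sets, every cascade embedding $h$ of $\mathbb C^m$ is a $C^r$-limit of finite compositions of flows of fields in $\mathcal W$.*

*Proof.* The cascade embeddings

$$
Y\mapsto t\,h(0)+\frac{h(tY)-h(0)}t,\qquad 0<t\le1,
$$

form a smooth path from $Dh(0)$ to $h$. The matrix $Dh(0)$ is block triangular, with diagonal blocks in $GL_2^+(\mathbb R)$. It can be joined to the identity through matrices of the same kind. We obtain a piecewise smooth path $h_t$ of cascade embeddings from the identity to $h$.

The $j$-th component of its velocity field $\dot h_t\circ h_t^{-1}$ is a smooth function on an open subset of $\mathbb C^j$. Near the track of a given compact set, approximate this field in $C^r$ by triangular polynomial fields that are piecewise constant in time. Then apply Lemma A.1 and the product formulas. ∎

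*Proof of Proposition 3.9.* Let $\mathcal S$ be the closure of the set of all time-$T$ maps of (3.5) with piecewise constant controls. The closure is taken with respect to convergence with all derivatives on compact sets. Then $\mathcal S$ is a semigroup. Time-$T$ maps depend continuously on the controls in $L^1$, so it suffices to show that $\hat g\in\mathcal S$.

*Step 1: averaging.* Large controls $b_j$ acting for a short time show that $\mathcal S$ contains all translations. So it contains the forward flows of all translates of the fields (3.5) with constant controls. By the product formula, it also contains the forward flows of their convex combinations.

Average $L(y_j+\varsigma)$ over a finitely supported probability distribution with moments

$$
m_0=\mathbb E|\varsigma|^2,\qquad m_1=\mathbb E\varsigma,\qquad m_2=\mathbb E\varsigma^2 .
$$

Absorbing constants into $b_j$, we find that $\mathcal S$ contains the forward flow of

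$$
y_j'=c\,\bigl((1-2m_0)y_j-m_2\bar y_j-2m_1|y_j|^2-\bar m_1y_j^2-|y_j|^2y_j\bigr)+b_j+\sum_{l<j}b_{jl}y_l . \tag{A.2}
$$

The moments can be chosen separately for each $j$. Every triple with $|m_2-m_1^2|<m_0-|m_1|^2$ occurs, since this condition says that the covariance matrix is positive definite. In particular, all triples near $(\frac12,0,0)$ occur.

*Step 2: small scales.* Let $W\in\mathcal W$ be given by (A.1), and let $\delta>0$ be small. In (A.2), choose

$$
1-2m_0=\delta^{3/2}k_0,\quad m_1=-\delta^{1/2}k_1,\quad m_2=-\delta^{3/2}k_2,\quad b_j=\delta^{5/2}k_3,\quad b_{jl}=\delta^{3/2}k_{jl}.
$$

With $y=\delta Y$, the equation becomes

$$
Y_j'=\delta^{3/2}\bigl(W_j(Y)-\delta^{1/2}c\,|Y_j|^2Y_j\bigr).
$$

After rescaling time, it converges to $Y'=W(Y)$ as $\delta\to0$. Let $\tilde h$ be a finite composition of flows of fields in $\mathcal W$, defined near a compact set. It follows that there are maps $S_\delta\in\mathcal S$ such that $\delta^{-1}S_\delta(\delta Y)\to\tilde h(Y)$ in $C^r$ on that set.

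*Step 3: shrinking and expanding.* In (A.2), take $m_1=m_2=0$ and zero controls. Follow the flow for time $s/(2m_0)$ and let $m_0\to\infty$. This shows that multiplication by $e^{-cs}$ belongs to $\mathcal S$. We let $s\to\infty$ through values with $s\operatorname{Im}c\in2\pi\mathbb Z$, so that $\delta:=e^{-cs}=e^{-s}$ is real.

The map

$$
\chi(Y)=Y\,(1+|Y|^2)^{-c/2}
$$

is an orientation-preserving diffeomorphism from $\mathbb C$ onto $D$. It conjugates $Y'=cY$ to $y'=L(y)$, as one checks using $1-|\chi|^2=(1+|Y|^2)^{-1}$. Let it act on each coordinate. The unforced flow then satisfies

$$
\Phi_s(\delta Y)=\chi\bigl(\delta^{-1}\chi^{-1}(\delta Y)\bigr)\longrightarrow\chi(Y),
$$

with all derivatives on compact sets.

The maps $Y\mapsto\Phi_s(S_\delta(\delta Y))$ belong to $\mathcal S$, and they converge to $\chi\circ\tilde h$ in $C^r$ on the given compact set. By Lemma A.2, we can choose $\tilde h$ arbitrarily close to the cascade embedding $\chi^{-1}\circ\hat g$. The compact set and $r$ were arbitrary, so $\hat g\in\mathcal S$. ∎

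## References

1. R. Abraham and J. E. Marsden. *Foundations of Mechanics*, 2nd ed. Benjamin/Cummings, 1978.
2. A. Agrachev and M. Caponigro. Controllability on the group of diffeomorphisms. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).
3. A. Agrachev and B. Kazandjian. Approximate controllability on the group of volume-preserving diffeomorphisms. arXiv:2601.16939.
4. A. Agrachev and A. Sarychev. Control on the manifolds of mappings with a view to the deep learning. arXiv:2008.12702.
5. A. Ahmed, M. Cameron, A. Palacios, H. Qi and S. Sahoo. Effects of heterogeneity in two-cell feedforward networks. arXiv:2602.12434.
6. K. Beauchard and E. Pozzoli. Small-time controllability of affine systems and quadratic Lie brackets. arXiv:2611.02293.
7. Y. Duan and Y. Cai. A minimal control family of dynamical systems for universal approximation. arXiv:2312.12903.
8. T. Elmhirst and M. Golubitsky. Nilpotent Hopf bifurcations in coupled cell systems. *SIAM J. Appl. Dyn. Syst.* 5 (2006).
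9. M. Golubitsky, M. Nicol and I. Stewart. Some curious phenomena in coupled cell networks. *J. Nonlinear Sci.* 14 (2004).
10. S. von der Gracht, E. Nijholt and B. Rink. Amplified steady state bifurcations in feedforward networks. *Nonlinearity* 35 (2022). arXiv:2105.02547.
11. S. von der Gracht, E. Nijholt and B. Rink. Homogeneous coupled cell systems with high-dimensional internal dynamics. arXiv:2510.06740.
12. J. Guckenheimer and P. Holmes. *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*. Springer, 1983.
13. J. Guckenheimer and P. Worfolk. Instant chaos. *Nonlinearity* 5 (1992).
14. M. W. Hirsch, C. C. Pugh and M. Shub. *Invariant Manifolds*. Lecture Notes in Mathematics 583, Springer, 1977.
15. A. Katok and B. Hasselblatt. *Introduction to the Modern Theory of Dynamical Systems*. Cambridge University Press, 1995.
16. S. P. Kuznetsov. Plykin-type attractor in nonautonomous coupled oscillators. *Chaos* 19 (2009).
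17. E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev. Chaotic behavior in diffusively coupled systems. *Comm. Math. Phys.* 401 (2023). arXiv:2308.10472.
18. E. Nijholt, B. Rink and J. Sanders. Center manifolds of coupled cell networks. *SIAM J. Math. Anal.* 49 (2017). arXiv:1603.08888.
19. E. Nijholt, B. Rink and S. Schwenker. Quiver representations and dimension reduction in dynamical systems. *SIAM J. Appl. Dyn. Syst.* 19 (2020).
20. R. V. Plykin. Sources and sinks of A-diffeomorphisms of surfaces. *Math. USSR Sbornik* 23 (1974).
21. B. Rink and J. Sanders. Amplified Hopf bifurcations in feed-forward networks. *SIAM J. Appl. Dyn. Syst.* 12 (2013). arXiv:1211.4725.
22. P. Soares. The lifting bifurcation problem on feed-forward networks. *Nonlinearity* 31 (2018).
23. D. Turaev. Maps close to identity and universal maps in the Newhouse domain. *Comm. Math. Phys.* 335 (2015).
24. S. Vakulenko and O. Radulescu. Flexible and robust patterning by centralized gene networks. arXiv:1110.4724.
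25. A. Vanderbauwhede. Centre manifolds, normal forms and elementary bifurcations. *Dynamics Reported* 2 (1989).
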